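\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=brown,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\lw}{\underline w}
\newcommand{\ou}{\overline u}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}

\title{Spectral bisection under monotone adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral bisection splits a graph according to the signs of the Fiedler vector
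of its unnormalized Laplacian. We determine when this rule withstands a monotone
adversary, who may add edges inside two planted communities and delete edges
between them. In the stochastic block model with edge probabilities $p$ and $q$
and at least logarithmic degrees, the critical ratio $p/q$ is of order
$\log n/\log(np)$. When $nq=\omega(\log n)$ and $np=n^{o(1)}$, the transition is
sharp and occurs where $q\log n/(p\log(np))$ crosses $\log2$. Beyond it, we find
the exponent of the worst-case number of errors. If the adversary only raises
within-community probabilities, by arbitrary amounts, exact recovery persists
down to the information-theoretic threshold. For arbitrary communities joined by
random edges, the term $\sqrt n$ in the known spectral-gap requirement can be
replaced by any positive power of $n$, but by no function of order $n^{o(1)}$.
These results answer the three open questions of Bhaskara et al.\ (2024) and a
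question of Boedihardjo, Deng and Strohmer (2021).
\end{abstract}

\section{Introduction}

Dividing a network into two well-connected groups is a basic step in community
detection and data clustering \cite{vL07}. One of the oldest methods is spectral
bisection \cite{Fie75}. It computes an eigenvector for the second-smallest
eigenvalue of the graph Laplacian, called a Fiedler vector, and groups the
vertices by the signs of its entries. The usual benchmark is the stochastic
block model (SBM) \cite{HLL83}. There, $n$ vertices form two communities of
equal size, and edges appear independently, with probability $p$ inside a
community and $q$ across.

This article asks how far the success of spectral bisection depends on that
model being exact. Following Feige and Kilian \cite{FK01}, we let an adversary
add edges inside the communities and delete edges between them. Every such
change favors the planted partition. Our question is for which $p$ and $q$ the
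Fiedler vector still classifies every vertex correctly.

\paragraph{Related work.}
For $p=a\log n/n$ and $q=b\log n/n$, exact recovery in the SBM is possible if
$\sqrt a-\sqrt b>\sqrt2$ and impossible if $\sqrt a-\sqrt b<\sqrt2$
\cite{ABH16,MNS16}. Semidefinite programming attains this threshold
\cite{HWX16}, and its exactness survives monotone changes \cite{FK01}; see
\cite{MPW16} for the different picture at bounded degree. Deng, Ling and
Strohmer \cite{DLS21} showed that spectral bisection also attains the threshold
in the unmodified model, using the leave-one-out method of \cite{ZB18,AFWZ20}.
An $\ell_2$ bound for the Fiedler vector that permits arbitrary heterogeneity
inside the communities appears in \cite{LLL20}.

The closest work is that of Bhaskara, Jha, Kapralov, Manoj, Mazzali and
Wrzos-Kaminska \cite{BJK24}. They proved exact recovery when the internal edge
probabilities lie in an interval $[p,\bar p]$, with $\bar p/(p-q)$ bounded and
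$n(p-q)\gtrsim\sqrt{n\bar p\log n}+\log n$. They also treated a deterministic
clusters model, in which the communities are arbitrary graphs of algebraic
connectivity $\mu\gtrsim nq+\sqrt n$, and they showed that the normalized
Laplacian is not robust. Section~2.4 of their paper poses three questions.
\begin{enumerate}
\item[(Q1)] Can the upper bound $\bar p$ be removed entirely?
\item[(Q2)] Can the degree and spectral-gap requirements for deterministic
clusters be lowered?
\item[(Q3)] What happens when the adversary may also delete crossing edges?
\end{enumerate}

A deterministic guarantee is due to Boedihardjo, Deng and Strohmer
\cite{BDS21}. It gives exact recovery when $\mu\gtrsim\Delta\log n$, where
$\Delta$ is the largest number of crossing edges at a vertex. For
$nq\gtrsim\log n$, this yields robustness to all monotone changes when
$p/q\gtrsim\log n$. They ask whether the factor $\log n$ is needed, and in
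particular whether a sufficiently small constant ratio $\Delta/\mu$ guarantees
recovery \cite[Sections~2.2 and~3]{BDS21}.

\paragraph{Main results.}
Our answer to (Q3) is governed by $D_n=\log n/\log(np)$, which is roughly the
diameter of a community.

\begin{theorem}[Informal version of Theorems~\ref{thm:order} and~\ref{thm:sharp}]
In the SBM with at least logarithmic degrees, spectral bisection withstands
every monotone adversary if $p/q\geq CD_n$, and deletions alone defeat it if
$p/q\leq cD_n$. Suppose further that $nq=\omega(\log n)$, $np=n^{o(1)}$ and
$qD_n/p\to\theta$. Then the worst-case number of misclassified vertices is
\[
0\quad\text{if }\theta<\log2,
\qquad\qquad
n^{1-(\log2)/\theta+o(1)}\quad\text{if }\theta>\log2 .
\]
\end{theorem}

Theorem~\ref{thm:obl} answers (Q1) affirmatively and with the optimal constant.
Whenever $\sqrt p-\sqrt q\geq(1+\epsilon)\sqrt{2\log n/n}$, the internal
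probabilities may be arbitrary numbers in $[p,1]$. Theorem~\ref{thm:dcm} answers
(Q2). The condition $\mu\geq C_\epsilon(nq+n^\epsilon)$ suffices for every fixed
$\epsilon>0$, and for $(\log n)^{1+\epsilon}\leq nq\leq n^{o(1)}$ the required
gap is of order exactly $nq\log n/\log(nq)$. Proposition~\ref{prop:bds} shows
that the logarithm in \cite{BDS21} cannot be removed.

The method comes from work on ranking. Han, Luo and Xu \cite[Lemma~2]{HLX26}
control the Bradley--Terry maximum likelihood estimator on arbitrary comparison
graphs by ordering the coordinates of a voltage profile and testing the Laplace
equation against its truncations. In such a test, all edges contribute with the
same sign. Extra edges can therefore be discarded, and no upper bound on the
degrees is needed. This is the property that a monotone adversary calls for.
Related level-set arguments go back to elliptic regularity \cite{Sta65} and to
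the analysis of random walks \cite{LS90}.

We develop the idea in two directions. First, we use the expansion of the
underlying random graph to compare coordinates whose ranks differ by a factor of
order $np$. This replaces $\log n$ by $D_n$ and loses no constant. Second, in an
eigenvector equation the injected current depends on the unknown voltage and has
no fixed sign. We handle it by following two ordered profiles at once, an upper
one for the absolute values of the eigenvector and a lower one for its agreement
with the labels. The resulting pair of recursions produces the constant
$\log2$.

\paragraph{Organization and notation.}
Section~\ref{sec:setup} defines the models, and Section~\ref{sec:en} develops
the level-set estimates. The results are stated in Section~\ref{sec:res} and
proved in Section~\ref{sec:proofs}. Section~\ref{sec:con} lists what remains
open. Logarithms are natural, $n$ is sufficiently large, and ``w.h.p.''\ means
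with probability tending to one. Positive constants $c$ and $C$ may change from
line to line.

\section{Problem setup}\label{sec:setup}

Let $V=V_1\sqcup V_2$ with $|V_1|=|V_2|=n/2$, and let $x=\one_{V_1}-\one_{V_2}$.
An edge is \emph{crossing} if it joins $V_1$ to $V_2$ and \emph{internal}
otherwise. These two kinds of edges split a graph $G$ into $G^\out$ and
$G^\inn$. Write $N^\out(i)$ for the crossing neighbors of $i$, $s_i$ for their
number, and $\bar s$ for the mean of the $s_i$. Let $L$ and $L^\inn$ be the
unnormalized Laplacians of $G$ and $G^\inn$. Let $\mu=\mu(G)$ be the smaller of
the algebraic connectivities of $G[V_1]$ and $G[V_2]$. Note that
$(Lx)_i=2s_ix_i$.

Denote by $\lambda=\lambda_2\leq\lambda_3$ the two smallest eigenvalues of $L$
on $\one^\perp$. When $\lambda_2<\lambda_3$, let $P$ be the orthogonal
projection onto the line of Fiedler vectors, and put
\[
u=Px,\qquad r=x-u,\qquad w_i=x_iu_i .
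\]
Thus $|1-w_i|=|r_i|$, and $Lu=\lambda u$ becomes
\begin{equation}\label{eq:w}
(L^\inn w)_i+\sum_{l\in N^\out(i)}(w_i+w_l)=\lambda w_i,\qquad i\in V.
\end{equation}
The number of errors of spectral bisection is
$\err(G)=\min_{\pm}|\{i:\pm w_i\leq0\}|$. We set $\err(G)=n$ if
$\lambda_2=\lambda_3$; this case occurs in none of our counterexamples.

Let $G_0$ be an SBM graph with $q\leq p$ and adjacency matrix $A_0$. Put
\[
d=np/2,\qquad s=nq/2,\qquad D_n=\log n/\log(np).
\]
Write $d_i$ and $s_i^0$ for the internal and crossing degrees in $G_0$, and let
$d_{\min}=\min_id_i$. A \emph{monotone modification} of $G_0$ is a graph $G$ with
$G^\inn\supseteq G_0^\inn$ and $G^\out\subseteq G_0^\out$. The worst-case error
$\mathcal E(G_0)$ is the maximum of $\err(G)$ over all monotone modifications.
In particular, the adversary sees the whole of $G_0$.

\section{Electrical networks and level sets}\label{sec:en}

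\subsection{Spectral gap and monotonicity}

The facts in this subsection are standard and hold for nonnegative edge weights.

\begin{lemma}\label{lem:l2}
We have $\lambda_2\leq2\bar s$ and $\lambda_3\geq\mu$. Adding edges decreases
neither $\lambda_3$ nor $\mu$. If $\lambda_2<\lambda_3$, $y\perp\one$ and
$\nu<\lambda_3$, then
\begin{equation}\label{eq:dk}
\|y-Py\|_2\leq\frac{\|(L-\nu I)y\|_2}{\lambda_3-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
The Rayleigh quotient of $x$ is $2\bar s$. For $z\perp\one,x$ we have
$z^\top Lz\geq z^\top L^\inn z\geq\mu\|z\|_2^2$. Adding edges increases these
quadratic forms, so the first three claims follow from the min-max principle.
The vector $y-Py$ lies in the span of eigenvectors with eigenvalues at least
$\lambda_3$, and $(L-\nu I)Py$ is orthogonal to that span. This gives
\eqref{eq:dk}.
\end{proof}

Since $|z_j|\geq\sgn(z_i)z_j$, every $z\in\R^V$ satisfies Kato's inequality
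\begin{equation}\label{eq:kato}
(L|z|)_i\leq\sgn(z_i)(Lz)_i,
\end{equation}
which is also used in the proof of \cite[Lemma~3]{HLX26}. In particular,
$L|u|\leq\lambda|u|$ coordinatewise.

\subsection{Ordered voltage profiles}

Regard $z\in\R^V$ as a voltage profile, so that $(Lz)_i$ is the current injected
at $i$. Order its coordinates as $z_{(1)}\geq\dots\geq z_{(n)}$, breaking ties
arbitrarily. Let $S_k$ be the set of the first $k$ vertices in this order, and
let $\av_k(z)$ be the mean of $z$ on $S_k$.

Given integers $M\geq3$ and $2\leq K\leq n$, define
\[
J=\lceil\log_MK\rceil,\qquad k_j=\lceil K/M^j\rceil\quad(0\leq j\leq J),
\qquad g_j=z_{(k_j)}-z_{(k_{j-1})}\geq0\quad(1\leq j\leq J).
\]
Then $k_0=K$, $k_J=1$ and $2k_j\leq k_{j-1}\leq Mk_j$. Fewer than $k_{l-1}$
coordinates exceed $z_{(k_{l-1})}$. Integrating over levels therefore gives
\begin{equation}\label{eq:excess}
\av_{k_j}(z)-z_{(k_j)}=\frac1{k_j}\sum_{i\in V}\bigl(z_i-z_{(k_j)}\bigr)_+
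\leq\sum_{l=j+1}^J2^{j+1-l}g_l .
\end{equation}

\begin{definition}
A graph on $V$ is a \emph{$(\kappa,M,K)$-expander} if it has at least
$\kappa|S|$ edges between $S$ and $V\setminus T$ whenever $S\subseteq T$ and
$|T|\leq\min\{M|S|,K\}$.
\end{definition}

\begin{lemma}[Level-set inequalities]\label{lem:level}
Let $z\in\R^V$ and $1\leq j\leq J$.
\begin{enumerate}
\item[(a)] If $G$ contains a $(\kappa,M,K)$-expander, then
$\kappa k_jg_j\leq\sum_{i\in S_{k_j}}(Lz)_i$.
\item[(b)] If $M=3$ and $K=\lfloor n/4\rfloor$, then
$\frac12\mu k_jg_j\leq\sum_{i\in S_{k_{j-1}}}((Lz)_i)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the right side is the sum of $z_i-z_l$ over the edges with
$i\in S_{k_j}$ and $l\notin S_{k_j}$. Every term is nonnegative. At least
$\kappa k_j$ of these edges have $l\notin S_{k_{j-1}}$, and each of those
contributes at least $g_j$.

Part (b) is the truncation argument of \cite[Lemma~2]{HLX26} with a general
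injected current. Let $f=\min\{(z-z_{(k_{j-1})})_+,g_j\}$. Its support lies in
$S_{k_{j-1}}$ and so covers at most half of each community. By Cauchy--Schwarz,
centering $f$ within each community preserves at least half of $\|f\|_2^2$.
Moreover, $(f_i-f_l)^2\leq(f_i-f_l)(z_i-z_l)$ for all $i,l$. Hence
\[
\tfrac12\mu k_jg_j^2\leq\tfrac12\mu\|f\|_2^2\leq f^\top Lf\leq f^\top Lz
\leq g_j\sum_{i\in S_{k_{j-1}}}((Lz)_i)_+ .\qedhere
\]
\end{proof}

When the injected current is controlled by the voltage itself, these
inequalities can be iterated.

\begin{lemma}[Growth of subsolutions]\label{lem:growth}
Suppose $z\geq0$ and $Lz\leq\Lambda z$, where $\Lambda\geq0$. Put
$\rho=\Lambda/\kappa$ in case (a) of Lemma~\ref{lem:level} and
$\rho=6\Lambda/\mu$ in case (b). If $0\leq\rho\leq1/20$, then
\[
z_{(k_j)}\leq(1+\rho+5\rho^2)^jz_{(K)}\leq e^{2\rho j}z_{(K)},
\qquad0\leq j\leq J .
\]
\end{lemma}

\begin{proof}
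In both cases $g_j\leq\rho\av_{k_j}(z)$. In case (b), this uses
$k_{j-1}\leq3k_j$ and $\av_{k_{j-1}}(z)\leq\av_{k_j}(z)$. We may assume
$\rho>0$. Put $\beta=\rho+5\rho^2\leq1/16$ and $\gamma=1+\beta$, so that
$\beta\geq\rho\gamma^2/(1-\beta)$. Let $B=\max_jg_j/(\beta\gamma^{j-1})$.
Summing the increments and using \eqref{eq:excess} gives
\[
z_{(k_j)}\leq z_{(K)}+B(\gamma^j-1),\qquad
\av_{k_j}(z)\leq z_{(K)}-B+\frac{B\gamma^{j+1}}{1-\beta}.
\]
At an index attaining the maximum that defines $B$,
\[
B\beta\gamma^{j-1}=g_j
\leq\rho(z_{(K)}-B)+\frac{\rho\gamma^2}{1-\beta}B\gamma^{j-1}
\leq\rho(z_{(K)}-B)+B\beta\gamma^{j-1}.
\]
Thus $B\leq z_{(K)}$, and the claim follows.
\end{proof}

\section{Recovery theory}\label{sec:res}

\subsection{Main results}

We first locate the transition up to constants, at all densities.

\begin{theorem}[Order of the threshold]\label{thm:order}
Fix $a>2$ and $b>0$. Suppose $np\geq a\log n$, $nq\geq b\log n$ and $q\leq p$.
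There are constants $c,C>0$, depending only on $a$ and $b$, such that:
\begin{enumerate}
\item[(i)] If $p/q\geq CD_n$, then $\mathcal E(G_0)=0$ w.h.p.
\item[(ii)] If $p/q\leq cD_n$, then w.h.p.\ some graph $G$ obtained from $G_0$
by deleting crossing edges has $\err(G)\geq1$.
\end{enumerate}
\end{theorem}

When the degrees concentrate and the diameter diverges, the transition is sharp.

\begin{theorem}[Sharp threshold and error exponent]\label{thm:sharp}
Suppose $nq=\omega(\log n)$, $np=n^{o(1)}$ and $qD_n/p\to\theta\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\theta<\log2$, then $\mathcal E(G_0)=0$ w.h.p.
\item[(ii)] If $\theta>\log2$, then
$\log\mathcal E(G_0)/\log n\to1-(\log2)/\theta$ in probability. This exponent is
attained by deletions alone.
\end{enumerate}
\end{theorem}

Insertions that are chosen without seeing the graph do not move the recovery
threshold at all.

\begin{theorem}[Oblivious insertions]\label{thm:obl}
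Fix $\epsilon\in(0,2]$ and suppose
$\sqrt p-\sqrt q\geq(1+\epsilon)\sqrt{2\log n/n}$. Let $F$ be any graph of
internal edges that is independent of $G_0$. Then $\err(G_0\cup F)=0$ with
probability $1-O(n^{-\epsilon})$, where the implied constant depends only on
$\epsilon$.
\end{theorem}

To obtain arbitrary internal probabilities $p_{ij}\in[p,1]$, put each internal
pair in $F$ independently with probability $(p_{ij}-p)/(1-p)$. The choice
$\epsilon=2$ gives the success probability $1-1/n$ required in \cite{BJK24}. By
\cite{ABH16,MNS16}, the constant $\sqrt2$ is optimal for all algorithms.

We turn to deterministic clusters. Call $G$ \emph{interlaced} if
$\lambda_2<\lambda_3$ and there are $i,i'\in V_1$ with $u_i<u_l<u_{i'}$ for every
$l\in V_2$. On such a graph, no threshold applied to the Fiedler vector returns
the planted partition. Sign rounding, sweep cuts and $2$-means therefore all
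fail.

\begin{theorem}[Deterministic clusters]\label{thm:dcm}
Let the crossing edges appear independently with probability $q$. There are
absolute constants $c,C>0$ such that:
\begin{enumerate}
\item[(i)] With probability $1-O(n^{-2})$, we have $\err(G)=0$ simultaneously
for all choices of internal edges that satisfy
\begin{equation}\label{eq:dcm}
\mu(G)\geq C\,\frac{(nq+\log n)\log n}{\log(2+nq/\log n)} .
\end{equation}
\item[(ii)] If $\log n\leq nq\leq n^{o(1)}$, there is a deterministic graph $H$
of internal edges with $\mu(H)\geq c\,nq\log n/\log(nq)$ and the following
property. W.h.p., once the crossing edges are drawn, further internal edges can
be added to $H$ so that the resulting graph is interlaced.
\end{enumerate}
\end{theorem}

The adversary in (ii) follows the order of moves in the deterministic clusters
model of \cite{BJK24}. The adversary in (i) is allowed to be stronger.

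\subsection{Examples}

\paragraph{Logarithmic degrees.}
Let $p=a\log n/n$ and $q=b\log n/n$, with $b>0$ and $\sqrt a-\sqrt b>\sqrt2$. By
Theorem~\ref{thm:obl}, spectral bisection tolerates any oblivious insertion.
Since $D_n\to\infty$, Theorem~\ref{thm:order}(ii) shows that deletions defeat
it, however large the constant $a$ is.

\paragraph{Polynomial degrees.}
If $np=n^\epsilon$, then $D_n=1/\epsilon$. A constant ratio $p/q\geq C/\epsilon$
thus protects against every monotone adversary, whereas \cite{BDS21} requires a
ratio of order $\log n$. Similarly, $\mu\geq C_\epsilon(nq+n^\epsilon)$ implies
\eqref{eq:dcm}, as one sees by treating $nq\geq n^{\epsilon/2}$ and
$nq<n^{\epsilon/2}$ separately. No function $f(n)=n^{o(1)}$ can replace
$n^\epsilon$: apply Theorem~\ref{thm:dcm}(ii) with $nq=\max\{f(n),\log n\}$.

\paragraph{Bounded crossing degree.}
The construction behind Theorem~\ref{thm:dcm}(ii) also shows that the condition
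$\mu\gtrsim\Delta\log n$ of \cite{BDS21} is optimal for threshold rounding.

\begin{proposition}\label{prop:bds}
For every large even $n$, there is an interlaced graph with $\max_is_i=2$ and
$\mu\geq c\log n$.
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:order} and~\ref{thm:sharp}}

\subsubsection{Proof sketch}

The following picture motivates the argument but is not used in it. The sign of
$u_v$ records the community in which a random walk from $v$ is more likely to be
found once it has spread out. Spreading takes about $D_n$ steps. The adversary
can keep the crossing edges near $v$ and delete all others. The walk then
crosses with probability about $q/p$ at each step and almost never returns. It
stays in its community with probability about $e^{-\theta}$, which falls below
$1/2$ when $\theta>\log2$.

To show that no adversary does better, we move from the bulk of the coordinates
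to the extreme one in about $D_n$ steps, using Lemma~\ref{lem:level}(a). For the
converse, we apply the maximum principle on balls around $v$.

\subsubsection{Full proof}

\paragraph{The base graph.}
We use \cite[Theorem~5.2]{LR15}. If a graph has independent edges whose
probabilities are at most $\bar d/n$, where $\bar d\geq c_0\log n$, then its
adjacency matrix satisfies $\|A-\E A\|\leq C(c_0)\sqrt{\bar d}$ with probability
at least $1-n^{-2}$.

Suppose $np\geq a\log n$ with $a>2$. The cited theorem and Bernstein's
inequality show that, with probability $1-O(n^{-2})$,
\begin{equation}\label{eq:conc}
\begin{gathered}
\|A_0^\inn-\E A_0^\inn\|+\|A_0^\out-\E A_0^\out\|\leq C_0\sqrt d,\\
\max_i|d_i-d|\leq C_0\sqrt{d\log n},\qquad
\max_i|s_i^0-s|\leq C_0\sqrt{(s+\log n)\log n}.
\end{gathered}
\end{equation}
The Chernoff bound gives
$\mathbb P(d_i\leq cd)\leq\exp\{1-d(1-c+c\log c)\}$. Since $d\geq(a/2)\log n$,
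it follows that $d_{\min}\geq cd$ w.h.p.\ for some $c=c(a)>0$. We work on these
events.

The matrix $\E A_0^\inn$ acts as $-pI$ on $\{\one,x\}^\perp$, so
$\mu(G_0)\geq d_{\min}-C_0\sqrt d$. Fix a small $\epsilon>0$ with
$d_{\min}\geq4\epsilon d$, and set
\[
\kappa=d_{\min}-3\epsilon d,\qquad M=\lfloor\epsilon^2d/C_0^2\rfloor,\qquad
K=\lfloor\epsilon n\rfloor .
\]
If $S\subseteq T$ and $|T|\leq\min\{M|S|,K\}$, then
\[
\one_S^\top A_0^\inn\one_T\leq p|S||T|+C_0\sqrt{d|S||T|}\leq3\epsilon d|S|.
\]
Hence $G_0^\inn$ is a $(\kappa,M,K)$-expander. Note that
$\log M=(1+o(1))\log(np)$ and $J\leq3D_n$.

\paragraph{Two ordered profiles.}
Let $G$ be a monotone modification with $\lambda_2<\lambda_3$. Put
\[
\Delta=\max_is_i^0,\qquad\rho=\Delta/\kappa,\qquad\ell=\lambda/\kappa\leq2\rho,
\qquad W=\|u\|_\infty,\qquad\eta=\|r\|_2/\sqrt K .
\]
Let $\ou_j$ be the $k_j$th largest coordinate of $|u|=|w|$, and let $\lw_j$ be
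the $k_j$th smallest coordinate of $w$. Thus $\ou_J=W$, $\lw_J=\min_iw_i$ and
$\lw_j+\ou_j\geq0$. Fewer than $K$ coordinates of $|r|$ exceed $\eta$. By
\eqref{eq:kato} and Lemma~\ref{lem:growth}, if $\ell\leq1/20$, then
\begin{equation}\label{eq:upper}
\ou_j\leq(1+\eta)(1+\ell+5\ell^2)^j .
\end{equation}
Equation~\eqref{eq:w} gives $\|L^\inn w\|_\infty\leq4\Delta W$. Applying
Lemma~\ref{lem:level}(a) to $-w$ on $G^\inn$, we obtain
\begin{equation}\label{eq:crude}
\lw_0\geq1-\eta,\qquad0\leq\lw_{j-1}-\lw_j\leq4\rho W .
\end{equation}
If $2\Delta<\mu(G_0)$, Lemma~\ref{lem:l2} shows that every monotone modification
has $\lambda_2<\lambda_3$, and \eqref{eq:dk} with $\nu=0$ gives
\begin{equation}\label{eq:eta}
\eta\leq\frac{2\Delta}{\mu(G_0)}\sqrt{n/K}.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:order}(i).}
Here $\Delta=O(s)$, while $\kappa$ and $\mu(G_0)$ are of order $d$. If the
constant $C$ in the theorem is large enough, then $2\Delta<\mu(G_0)$,
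$\rho J\leq1/40$ and $\eta\leq1/4$. By \eqref{eq:upper},
$W\leq\frac54e^{1/10}\leq2$. By \eqref{eq:crude},
$\min_iw_i\geq\frac34-8\rho J>0$. \qed

\paragraph{Upper bounds in Theorem~\ref{thm:sharp}.}
Now $\Delta=(1+o(1))s$, $d_{\min}=(1+o(1))d$ and $J=(1+o(1))D_n\to\infty$.
Consequently,
\[
\rho=o(1),\qquad\rho J\to\frac{\theta}{1-3\epsilon},\qquad\eta=o(1).
\]
All the estimates below are uniform in $G$ and $j$. By \eqref{eq:upper},
$\ou_j\leq e^{\ell j}+o(1)$ and $W=O(1)$.

By Lemma~\ref{lem:level}(a) and \eqref{eq:crude}, the increments of both
profiles are $O(\rho)$. Hence \eqref{eq:excess} yields
\begin{equation}\label{eq:tails}
\sum_i(|w_i|-\ou_j)_+=O(\rho k_j),\qquad\sum_i(\lw_j-w_i)_+=O(\rho k_j).
\end{equation}
Let $S$ consist of the $k_j$ vertices with the smallest values of $w$. For
$i\in S$ and any $l$, we have $w_i+w_l\leq\lw_j+\ou_j+(|w_l|-\ou_j)_+$. At most
$\Delta k_j$ pairs $(i,l)$ have $i\in S$ and $l\in N^\out(i)$, and each $l$
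occurs in at most $\Delta$ of them. Lemma~\ref{lem:level}(a) and \eqref{eq:w}
therefore give
\begin{align*}
\kappa k_j(\lw_{j-1}-\lw_j)
&\leq\sum_{i\in S}\sum_{l\in N^\out(i)}(w_i+w_l)-\lambda\sum_{i\in S}w_i\\
&\leq\Delta k_j(\lw_j+\ou_j)+\Delta\sum_l(|w_l|-\ou_j)_+
-\lambda k_j\lw_j+\lambda\sum_i(\lw_j-w_i)_+ .
\end{align*}
Dividing by $\kappa k_j$ and using \eqref{eq:tails}, we obtain
\[
\lw_{j-1}-\lw_j\leq\rho(\lw_j+e^{\ell j})-\ell\,\lw_j+o(\rho).
\]
Set $y_j=\lw_j+e^{\ell j}$. Since
$e^{\ell j}-e^{\ell(j-1)}=\ell e^{\ell j}+O(\rho^2)$, this becomes
\[
(1+\rho-\ell)y_j\geq y_{j-1}-o(\rho),\qquad y_0\geq2-\eta .
\]
Because $|\rho-\ell|\leq\rho$ and $\rho J=O(1)$, iteration gives
$y_j\geq2e^{(\ell-\rho)j}-o(1)$. That is,
\begin{equation}\label{eq:key}
\lw_j\geq e^{\ell j}\bigl(2e^{-\rho j}-1\bigr)-o(1),\qquad0\leq j\leq J .
\end{equation}
The adversary can influence $\ell$, but the sign of the main term does not
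depend on it.

If $\theta<\log2$, choose $\epsilon$ with $\theta/(1-3\epsilon)<\log2$. Then
$\lw_J>0$, which proves (i). If $\theta>\log2$, take
$j=\lfloor(1-\epsilon)(\log2)/\rho\rfloor\leq J$. Then $\lw_j>0$, so
\[
\err(G)<k_j\leq1+nM^{-j}
=1+n^{1-(1-\epsilon)(1-3\epsilon)(\log2)/\theta+o(1)} .
\]
Since $\epsilon$ is arbitrarily small, this proves the upper bound in (ii).

\paragraph{The deleting adversary.}
Fix $v\in V_1$, and let $B_t$ be the ball of radius $t$ around $v$ in
$G_0^\inn$.

\begin{lemma}\label{lem:delete}
Suppose $np\geq a\log n$ with $a>2$, and $q\leq p$. Fix $\delta>0$, and let
$R\leq\log n$ be a deterministic integer such that $|B_R|\,np\leq n^{1-\delta}$
w.h.p. Form $G$ by deleting all crossing edges that do not meet $B_R$, and put
$\sigma=\min_{i\in B_R}s_i/d_i$. Then w.h.p.\ $\lambda_2<\lambda_3$,
$w\geq1-o(1)$ on $V_2$, and
\[
w_i\leq2(1+\sigma)^{t-R-1}-1+o(1)\qquad\text{for all }i\in B_t,\ 0\leq t\leq R .
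\]
\end{lemma}

\begin{proof}
We have $\Delta=O(d)$ and $\sum_is_i\leq2|B_R|\Delta$. Thus
$\lambda=O(n^{-\delta})$, whereas $\lambda_3\geq cd$. By \eqref{eq:dk},
$\|r\|_2^2\leq4\sum_is_i^2/\lambda_3^2=O(|B_R|)$, so $\eta=o(1)$. Now
\eqref{eq:upper} gives $W\leq1+o(1)$.

Given $G_0^\inn$, the crossing degree in $G$ of a vertex of $V_2$ is binomial
with mean $|B_R|q\leq n^{-\delta}$. It is at least $\lceil2/\delta\rceil$ with
probability at most $n^{-2}$. So w.h.p.\ all these degrees are bounded. By
\eqref{eq:w}, the vector $z$ with coordinates $z_i=(1-w_i)\one_{\{i\in V_2\}}$
then satisfies $\|L^\inn z\|_\infty=O(1)$. Lemma~\ref{lem:level}(a) yields
$\max_iz_i\leq\eta+O(J/\kappa)$. This is $o(1)$, because $J=o(\log n)$ and
$\kappa\geq c\log n$.

Choose $\xi=o(1)$ with $W\leq1+\xi$ and $w\geq1-\xi$ on $V_2$, and put
$y=w+(1-\xi)\one$. For $i\in B_R$, equation~\eqref{eq:w} implies
\[
(d_i+s_i)y_i\leq2\lambda+\sum_{j:\,ij\in G_0^\inn}y_j .
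\]
Hence $Y_t=\max_{i\in B_t}(y_i)_+$ satisfies
$Y_t\leq Y_{t+1}/(1+\sigma)+2\lambda$ for $t\leq R$. Since $Y_{R+1}\leq2$ and
$\lambda(R+1)=o(1)$, the claim follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:order}(ii).}
Put $\delta_1=\min\{b/128,1/16\}$ and $R=\lfloor\delta_1D_n\rfloor$, and take
$c\leq\delta_1$. From $1\leq p/q\leq cD_n$ we get $np\leq n^c$. By
\eqref{eq:conc}, $|B_R|\leq(np)^{2R}\leq n^{2\delta_1}$. So
Lemma~\ref{lem:delete} applies with $\delta=1/2$.

The ball is independent of the crossing edges, and
$\mathbb P(s_i^0<s/2)\leq e^{-s/8}\leq n^{-b/16}$. A union bound over $B_R$
gives $\sigma\geq c_1q/p\geq c_1/(cD_n)$ w.h.p., where $c_1=c_1(a)>0$. For small
$c$, it follows that $(1+\sigma)^{R+1}\geq c_1\delta_1/c\geq4$. Then $w_v<0$
while $w>0$ on $V_2$. \qed

\paragraph{Lower bound in Theorem~\ref{thm:sharp}(ii).}
Fix a small $\delta>0$, and set
\[
R=\lfloor(1-\delta)D_n\rfloor,\qquad
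t=\bigl\lfloor(1-2\delta-(\log2)/\theta)D_n\bigr\rfloor .
\]
By \eqref{eq:conc}, $|B_R|\,np\leq(np)^{R+1}\leq n^{1-\delta/2}$ and
$\sigma=(1+o(1))q/p$. Thus $(1+\sigma)^{R+1-t}\to2e^{\delta\theta}$.
Lemma~\ref{lem:delete} shows that $w<0$ on $B_t$ and $w>0$ on $V_2$, so
$\err(G)\geq|B_t|$.

No internal edge joins $B_k$ to $V\setminus B_{k+1}$. Expansion therefore forces
$|B_{k+1}|>\min\{M|B_k|,K\}$. As $|B_R|<K$, we get
$|B_t|\geq M^t=n^{1-2\delta-(\log2)/\theta+o(1)}$. Letting $\delta\to0$
completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:obl}}

Condition on $F$, and write $G=G_0\cup F$ and $g=d-s$. Here $s_i=s_i^0$. The
hypothesis reads $(\sqrt d-\sqrt s)^2\geq(1+\epsilon)^2\log n$, so
\begin{equation}\label{eq:g}
g\geq\sqrt{d\log n}\geq\log n,\qquad\sqrt d=o(g).
\end{equation}
Constants below depend only on $\epsilon$, and we work on the event
\eqref{eq:conc}. We first estimate $A_0r$ by the leave-one-out method of
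\cite{AFWZ20,DLS21,BJK24}. We then discard the edges of $F$ by the top-level
case of the argument in Lemma~\ref{lem:level}(a).

\paragraph{Degrees.}
Choose $\zeta,\alpha\in(0,1/2)$ with
$[(1-\zeta)^2-2\alpha/\zeta](1+\epsilon)\geq1$. We claim that, with probability
$1-O(n^{-\epsilon})$,
\begin{equation}\label{eq:deg}
d_v-s_v\geq\alpha g\quad\text{and}\quad d_v+s_v-2s\geq\alpha g
\qquad\text{for all }v .
\end{equation}
Let $X$ be either left side. Put $s'=\max\{s,\zeta^2d\}$ and $e^t=\sqrt{d/s'}$.
The binomial moment generating function and the inequality $e^{-t}+2t\leq e^t$
give
\[
\log\E e^{-tX}\leq1+d(e^{-t}-1)+s'(e^t-1)=1-(\sqrt d-\sqrt{s'})^2
\leq1-(1-\zeta)^2(\sqrt d-\sqrt s)^2 .
\]
Also $t\leq e^t-1\leq(\sqrt d-\sqrt s)/(\zeta\sqrt d)$ and
$g\leq2\sqrt d(\sqrt d-\sqrt s)$. Markov's inequality now gives
$\mathbb P(X<\alpha g)\leq en^{-1-\epsilon}$, which proves \eqref{eq:deg}.

\paragraph{Spectral gaps.}
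For $v\in V$, let $G_0^v$ be the weighted graph in which the edge indicators of
$G_0$ at $v$ are replaced by their means. Obtain $G^v$ by raising the weights of
the edges of $F$ to one. A superscript $v$ marks quantities computed in $G^v$.

Passing from $G_0$ to $G_0^v$ zeroes a row and a column of the centered matrices
in \eqref{eq:conc}, which does not increase their norms. By \eqref{eq:deg}, all
weighted degrees in $G_0$ and $G_0^v$ are at least $2s+\alpha g-1$. The matrix
$\E A_0$ acts as $-pI$ on $\{\one,x\}^\perp$. Hence both graphs have
$\lambda_3\geq2s+\alpha g-1-C_0\sqrt d$, and this bound passes to $G$ and $G^v$
by monotonicity. Moreover, \eqref{eq:conc} gives
$\sum_i(s_i-s)^2\leq C_0^2nd$ in each of these graphs. Lemma~\ref{lem:l2} with
$\nu=2s$ and \eqref{eq:g} show that $G$ and every $G^v$ satisfy
\begin{equation}\label{eq:gap}
\lambda_2\leq2s+C\sqrt d,\qquad\lambda_3\geq2s+\tfrac34\alpha g,\qquad
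\|r\|_2^2\leq\frac{Cn}{\log n}.
\end{equation}

\paragraph{Analysis of $A_0r$.}
Put $W=\max\{1,\|u\|_\infty\}$. Let $\xi$ be row $v$ of $A_0-\E A_0$. Let $\xi'$
be the same vector with the coordinates of the $F$-neighbors of $v$ set to zero.
Both vectors are independent of $G^v$ and have norm at most $C_0\sqrt d$. With
$e_j$ denoting the standard basis vectors,
\[
L-L^v=\sum_j\xi_j'(e_v-e_j)(e_v-e_j)^\top .
\]

Condition on any $G^v$ that satisfies \eqref{eq:gap}, and let
$y=r^v/\max\{1,\|r^v\|_\infty\}$. Then $\|y\|_\infty\leq1$ and
$\sum_jy_j^2\,\E\xi_j^2\leq Cd/\log n$. For
$\tau=\frac12(\log\log n)\sqrt{(\log n)/d}$, we have $e^\tau\leq\sqrt{\log n}$,
and so
\[
\log\E e^{\pm\tau\xi^\top y}\leq\tau^2e^\tau\,\frac{Cd}{\log n}=o(\log n).
\]
The same holds for $\xi'$. Apply Markov's inequality at level $4(\log n)/\tau$,
and Bernstein's inequality to $\xi'^\top\one$ and $\xi'^\top x$. Outside an event
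of probability $O(n^{-2})$, we obtain for all $v$ that
\begin{equation}\label{eq:row}
\max\{|\xi^\top r^v|,|\xi'^\top r^v|\}
\leq\frac{8g}{\log\log n}\max\{1,\|r^v\|_\infty\},\qquad
|\xi'^\top\one|+|\xi'^\top x|\leq Cg .
\end{equation}

Let $Z=\max\{|\xi^\top r|,|\xi'^\top r|\}$. Since $u=x-r$,
\[
\|(L-L^v)u\|_2\leq\bigl|u_v\,\xi'^\top\one-\xi'^\top x+\xi'^\top r\bigr|
+2W\|\xi'\|_2\leq CgW+Z .
\]
The projections $P$ and $P^v$ have rank one, so
$\|P-P^v\|=\|u-P^vu\|_2/\|u\|_2$. Also $\|u\|_2\geq\sqrt n/2$. Applying
\eqref{eq:dk} in $G^v$ to the vector $u$, with $\nu=\lambda$, gives
\[
\|r-r^v\|_2\leq\sqrt n\,\|P-P^v\|\leq2\|u-P^vu\|_2\leq C(W+Z/g).
\]
In particular, $\|r^v\|_\infty\leq C(W+Z/g)$. By \eqref{eq:row} and
Cauchy--Schwarz,
\[
Z\leq C\Bigl(\frac g{\log\log n}+\sqrt d\Bigr)(W+Z/g),
\]
and hence $Z=o(g)W$, uniformly in $v$.

Finally, $\E A_0=\frac{p+q}2\one\one^\top+\frac{p-q}2xx^\top-pI$, while
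$\one^\top r=0$ and $x^\top r=\|r\|_2^2$. So
$\|(\E A_0)r\|_\infty\leq Cg/\log n+2W$. Altogether,
\begin{equation}\label{eq:Ar}
x_v(A_0u)_v=d_v-s_v-x_v(A_0r)_v=d_v-s_v+o(g)W,\qquad\text{uniformly in }v .
\end{equation}

\paragraph{The extreme coordinates.}
If $v$ maximizes $w$, every added edge contributes a nonnegative term to
$(L^\inn w)_v$. Dropping these terms from \eqref{eq:w} gives
\[
(d_v+s_v-\lambda)w_v\leq x_v(A_0u)_v .
\]
If $v$ minimizes $w$, the reverse inequality holds. By \eqref{eq:deg} and
\eqref{eq:gap}, the coefficient on the left is at least $\alpha g/2$. By
\eqref{eq:conc} and \eqref{eq:deg}, $\alpha g\leq d_v-s_v\leq Cg$. Thus
\eqref{eq:Ar} yields $\max_iw_i\leq C+o(W)$ and $\min_iw_i\geq-o(W)$, so that
$W=O(1)$. The right side of \eqref{eq:Ar} is then positive for every $v$. The
inequality at the minimizing vertex gives $\min_iw_i>0$. \qed

\subsection{Proof of Theorem~\ref{thm:dcm}(i)}

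Put $\Sigma=nq+\log n$ and $\phi=\log(1+\Sigma/\log n)\leq\log n$. By
Bernstein's inequality, with probability $1-O(n^{-2})$ we have
$\max_i|s_i-s|\leq\delta$, where $\delta=C_1\sqrt{\Sigma\log n}$ and
$C_1\geq1$ is an absolute constant. Set $\Lambda=100C_1\Sigma$. With
$C=12000C_1$, condition \eqref{eq:dcm} says that
$\mu\geq120\Lambda(\log n)/\phi\geq120\Lambda$.

We have $\lambda\leq2(s+\delta)\leq\Lambda<\lambda_3$. Lemma~\ref{lem:l2} with
$\nu=2s$ gives $\|r\|_2\leq4\delta\sqrt n/\mu$, so $\|u\|_2\geq\sqrt n/2$. From
the identity $(\lambda-2s)\|u\|_2^2=u^\top(L-2sI)x$, we get
$|\lambda-2s|\leq4\delta$. Hence $\|(L-\lambda I)x\|_\infty\leq6\delta$.

Since $Lr=\lambda r+(L-\lambda I)x$, inequality \eqref{eq:kato} shows that
$z=|r|+(6\delta/\Lambda)\one$ satisfies $Lz\leq\Lambda z$. Apply case (b) of
Lemma~\ref{lem:growth}, in which $J\leq\log n$ and
$\rho=6\Lambda/\mu\leq\phi/(20\log n)$. The starting value obeys
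\[
z_{(K)}\leq\frac{\|r\|_2}{\sqrt K}+\frac{6\delta}\Lambda
\leq\frac{7\delta}\Lambda=\frac7{100\sqrt{e^\phi-1}}
\leq\frac{e^{-\phi/2}}{10}.
\]
Therefore $\|r\|_\infty\leq e^{\phi/10}z_{(K)}\leq1/10$, and $w>0$. \qed

\subsection{Proofs of Theorem~\ref{thm:dcm}(ii) and Proposition~\ref{prop:bds}}

Both proofs use a chain of geometrically shrinking layers. The chain has a large
spectral gap, yet it accumulates and amplifies small imbalances in the crossing
degrees.

\paragraph{The chain.}
Let $m=n^{o(1)}$ be a positive multiple of four, and let
$N=\lfloor(\log n)/100\rfloor$. Choose $k$ with $n/16<4^k\leq n/4$, choose $t_0$
with $n^{0.8}\leq4^{k-t_0}<4n^{0.8}$, and put $T=t_0+N-1$. Partition $V_1$ into
$Y_0,\dots,Y_T$, with $|Y_t|=4^{k-t}$ for $t\geq1$. Then $|Y_0|\geq4^k$ and
$|Y_T|\geq n^{0.78}$.

In the graph $H$, the sets $V_2$ and $Y_0$ are cliques. For $t\geq1$, each vertex
of $Y_t$ is joined to $m$ vertices of $Y_{t-1}$, assigned cyclically. Each vertex
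of $Y_{t-1}$ then has at most $m/4$ neighbors in $Y_t$, with equality for
$t\geq2$.

We claim that $\mu(H)\geq m/4$. Let $f\in\R^{V_1}$ have mean zero on $Y_0$, and
let $f_t$ be its restriction to $Y_t$. Let $I_0$ be its Dirichlet energy on the
clique $Y_0$, and let $I_t$ be its energy on the edges between $Y_{t-1}$ and
$Y_t$. Summing $f_i^2\leq2(f_i-f_l)^2+2f_l^2$ over the latter edges gives
$m\|f_t\|_2^2\leq2I_t+\frac m2\|f_{t-1}\|_2^2$. Also $\|f_0\|_2^2=I_0/|Y_0|$.
Summing over $t$, we find $\|f\|_2^2\leq\frac4m\sum_{t\geq0}I_t$. Centering $f$
on $V_1$ only decreases its norm, so the claim follows.

Given a set $Y^*\subseteq Y_1$ of size $\lceil n^{0.9}\rceil$, add the edges that
make each of the following sets a clique:
\[
Q_1=Y^*\cup Y_{t_0},\qquad Q_j=Y_{t_0+j-1}\ \ (2\leq j\leq N),\qquad
Q_0=V_1\setminus(Q_1\cup\dots\cup Q_N).
\]

\paragraph{Balance equations.}
Suppose the crossing edges satisfy $\max_is_i=o(m)$ and
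$\bar s=s+O(n^{-0.1})$, for a parameter $s\geq1$. Lemma~\ref{lem:l2} gives
$\lambda=o(m)$, $\lambda_2<\lambda_3$ and $\|r\|_2=o(\sqrt n)$. Case (b) of
Lemma~\ref{lem:growth}, applied to $|u|$, gives $\|w\|_\infty\leq n^{o(1)}$.
Since $u\perp\one$, the means of $w$ on $V_1$ and $V_2$ agree, and they equal
$\|u\|_2^2/n=1-o(1)$. Rescale $u$ and $w$ so that both means are exactly one.

Let $Q$ be one of the cliques $V_2,Q_0,\dots,Q_N$, and let $\bar w_Q$ be the mean
of $w$ on $Q$. The edges inside $Q$ contribute $|Q|(w_i-\bar w_Q)$ to
\eqref{eq:w}, and only $n^{o(1)}$ other edges meet $i$. Thus
\[
|w_i-\bar w_Q|\leq n^{-0.78+o(1)},\qquad i\in Q .
\]
Since $|V_1\setminus Q_0|=O(n^{0.9})$, it follows that
$|w_i-1|\leq n^{-0.1+o(1)}$ on $Q_0\cup V_2$. Summing \eqref{eq:w} over $V$ gives
$\lambda n=2\sum_is_iw_i$, so $|\lambda-2s|\leq n^{-0.1+o(1)}$.

Let $h_j=\bar w_{Q_j}-1$, let $\bar s_j$ be the mean crossing degree on $Q_j$,
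and put
\[
\Psi_j=2s(1+h_j)-\bar s_j(2+h_j)=(2s-\bar s_j)h_j-2(\bar s_j-s).
\]
All but an $O(n^{-0.1})$ fraction of $Q_1$ lies in $Y^*$, and each vertex of
$Y^*$ has $5m/4$ neighbors in $Q_0$. For $j\geq2$, the internal edges leaving
$Q_j\cup\dots\cup Q_N$ are the $m|Q_j|$ edges from $Q_j$ to $Q_{j-1}$. Summing
\eqref{eq:w} over $Q_1$, and then over $Q_j\cup\dots\cup Q_N$, we obtain
\begin{align}
\tfrac54m\,h_1&=\Psi_1+O(n^{-0.09}),\label{eq:bal1}\\
m(h_j-h_{j-1})&=\sum_{l=j}^N4^{j-l}\Psi_l+O(n^{-0.09}),\qquad2\leq j\leq N .
\label{eq:bal2}
\end{align}
We have $u=1+o(1)$ on $Q_0$, $u=-1+o(1)$ on $V_2$, and $u=1+h_N+o(1)$ on $Q_N$.
The graph is therefore interlaced whenever $h_N\leq-3$.

\paragraph{Proof of Proposition~\ref{prop:bds}.}
Take $s=1$, let $m$ be the largest multiple of four not exceeding $N/2$, and
choose $Y^*$ arbitrarily. For the crossing edges, take a perfect matching
together with a second, edge-disjoint matching whose endpoints in $V_1$ are
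exactly $V_1\setminus Q_0$. The hypotheses of the balance equations hold, and
$\bar s_j=2$ and $\Psi_j=-2$ for all $j\geq1$. By \eqref{eq:bal1} and
\eqref{eq:bal2}, $h_N\leq-2(N-1)/m+o(1)\leq-4+o(1)$. \qed

\paragraph{Proof of Theorem~\ref{thm:dcm}(ii).}
Here $s=nq/2$. Let $m$ be the largest multiple of four not exceeding
$s\log n/(400\log s)$. Then $s=o(m)$, $m\leq2s^2$, and $\mu(H)\geq m/4$ has the
required order. W.h.p.\ $\max_is_i=O(s)$. By Chebyshev's inequality, w.h.p.\ all
of $\bar s,\bar s_2,\dots,\bar s_N$ are within $n^{-0.2}$ of $s$.

The degrees $s_i$ with $i\in Y_1$ are independent. By the central limit theorem,
each is at least $s+1$ with probability $1/2+o(1)$. So w.h.p.\ the adversary can
choose $Y^*$ among such vertices. Then $\bar s_1\geq s+1-o(1)$, and
\eqref{eq:bal1} gives $h_1\leq-1/m$. Equation~\eqref{eq:bal2} becomes
\begin{equation}\label{eq:amp}
m(h_j-h_{j-1})=s\sum_{l=j}^N4^{j-l}h_l+O(n^{-0.09}),\qquad2\leq j\leq N .
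\end{equation}

We first show that $h_l\leq n^{-0.08}$ for $1\leq l\leq N$. Let $j$ maximize
$2^{-j}h_j$ over this range. If $h_j\leq0$, there is nothing to prove. Otherwise
$j\geq2$, and \eqref{eq:amp} gives $mh_j/2\leq2sh_j+O(n^{-0.09})$. Hence
$h_j=O(n^{-0.09})$, and $h_l\leq2^Nh_j\leq n^{-0.08}$.

Using this bound for the terms with $l>j$ in \eqref{eq:amp}, we get
$(1-s/m)h_j\leq h_{j-1}+n^{-0.08}$. Therefore
\[
h_N\leq(1-s/m)^{-(N-1)}\bigl(h_1+Nn^{-0.08}\bigr)
\leq-\frac{e^{s(N-1)/m}}{2m}\leq-\frac{s^3}{2m}\leq-\frac s4 .
\]
Here we used $Nn^{-0.08}\leq1/(2m)$ and $s(N-1)/m\geq(4-o(1))\log s$. Since
$s\to\infty$, the graph is interlaced. \qed

\section{Conclusion and future work}\label{sec:con}

The robustness of spectral bisection depends on what the adversary is allowed to
see. Oblivious insertions leave the exact recovery threshold unchanged. An
adversary who sees the graph can concentrate the influence of the crossing edges
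around one vertex, and the ratio $p/q$ must then exceed the diameter of a
community. Level-set estimates suit this problem because they remain valid when
edges are added.

Several cases are not settled here. Theorem~\ref{thm:sharp} does not give the
critical constant when the degrees are polynomial in $n$ or when
$nq=O(\log n)$. The two bounds in Theorem~\ref{thm:dcm} differ by a factor of
order $\log\log n$ when $nq\asymp\log n$. We have also not determined the
threshold in the SBM for an adversary who sees the graph but can only insert
edges. Finally, it would be interesting to treat more than two communities,
where the answer should depend on the rule used to round the spectral embedding.

\begin{thebibliography}{AFWZ20}
\small
\bibitem[ABH16]{ABH16} E.~Abbe, A.~S.~Bandeira, and G.~Hall. Exact recovery in
the stochastic block model. \emph{IEEE Trans. Inf. Theory} 62 (2016).

\bibitem[AFWZ20]{AFWZ20} E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong. Entrywise
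eigenvector analysis of random matrices with low expected rank.
\emph{Ann. Statist.} 48 (2020).

\bibitem[BDS21]{BDS21} M.~Boedihardjo, S.~Deng, and T.~Strohmer. A performance
guarantee for spectral clustering. \emph{SIAM J. Math. Data Sci.} 3 (2021).
arXiv:2007.05627.

\bibitem[BJK+24]{BJK24} A.~Bhaskara, A.~V.~Jha, M.~Kapralov, N.~S.~Manoj,
D.~Mazzali, and W.~Wrzos-Kaminska. On the robustness of spectral algorithms for
semirandom stochastic block models. \emph{NeurIPS} (2024). arXiv:2412.14315.

\bibitem[DLS21]{DLS21} S.~Deng, S.~Ling, and T.~Strohmer. Strong consistency,
graph Laplacians, and the stochastic block model. \emph{J. Mach. Learn. Res.}
22(117) (2021).

\bibitem[Fie75]{Fie75} M.~Fiedler. A property of eigenvectors of nonnegative
symmetric matrices and its application to graph theory.
\emph{Czechoslovak Math. J.} 25 (1975).

\bibitem[FK01]{FK01} U.~Feige and J.~Kilian. Heuristics for semirandom graph
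problems. \emph{J. Comput. System Sci.} 63 (2001).

\bibitem[HLL83]{HLL83} P.~W.~Holland, K.~B.~Laskey, and S.~Leinhardt. Stochastic
blockmodels: First steps. \emph{Soc. Networks} 5 (1983).

\bibitem[HLX26]{HLX26} R.~Han, Y.~Luo, and Y.~Xu. Bradley--Terry model under
general comparison graphs. arXiv:2610.06237 (2026).

\bibitem[HWX16]{HWX16} B.~Hajek, Y.~Wu, and J.~Xu. Achieving exact cluster
recovery threshold via semidefinite programming.
\emph{IEEE Trans. Inf. Theory} 62 (2016).

\bibitem[LLL20]{LLL20} L.~Lei, X.~Li, and X.~Lou. Consistency of spectral
clustering on hierarchical stochastic block models. arXiv:2004.14531 (2020).

\bibitem[LR15]{LR15} J.~Lei and A.~Rinaldo. Consistency of spectral clustering
in stochastic block models. \emph{Ann. Statist.} 43 (2015).

\bibitem[LS90]{LS90} L.~Lov\'asz and M.~Simonovits. The mixing rate of Markov
chains, an isoperimetric inequality, and computing the volume.
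\emph{FOCS} (1990).

\bibitem[Lux07]{vL07} U.~von Luxburg. A tutorial on spectral clustering.
\emph{Stat. Comput.} 17 (2007).

\bibitem[MNS16]{MNS16} E.~Mossel, J.~Neeman, and A.~Sly. Consistency thresholds
for the planted bisection model. \emph{Electron. J. Probab.} 21 (2016).

\bibitem[MPW16]{MPW16} A.~Moitra, W.~Perry, and A.~S.~Wein. How robust are
reconstruction thresholds for community detection? \emph{STOC} (2016).

\bibitem[Sta65]{Sta65} G.~Stampacchia. Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus.
\emph{Ann. Inst. Fourier} 15 (1965).

\bibitem[ZB18]{ZB18} Y.~Zhong and N.~Boumal. Near-optimal bounds for phase
synchronization. \emph{SIAM J. Optim.} 28 (2018).
\end{thebibliography}

\end{document}
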